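\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\dib}{\bar\partial}
\newcommand{\di}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\no}[1]{\|{#1}\|}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Necessary conditions by finite differences]{Necessary conditions for general estimates in the $\dib$-Neumann problem: a proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{s1}

An estimate for the $\dib$-Neumann problem on a smooth pseudoconvex domain limits how flat the boundary can be. For a subelliptic estimate of order $\epsilon$, Catlin \cite{C83} showed that complex varieties have order of contact at most $\frac1\epsilon$ with the boundary, and in \cite{C87} he derived subellipticity from finite type. Weaker estimates, in which a function $f(t)$ replaces $t^\epsilon$, hold at many points of infinite type \cite{KZ10}. Khanh and Zampieri \cite{KZ12} proved that any such estimate with superlogarithmic $f$ controls the type, the Bergman metric and the Levi form of bounded weights. This paper gives a short proof of their theorem that uses no regularity theory.

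The setting is as follows. The domain $\Om\subset\C^n$ is bounded, smooth and pseudoconvex, $z_o=0$ is a boundary point, and $r$ is a defining function near $z_o$, negative in $\Om$ and normalized by $|\nabla r|\le1$. We write $\delta(z)$ for the distance to $b\Om$, $S_\delta$ for the strip $\{z\in\Om:\delta(z)<\delta\}$, and $\B_\rho(p)$ for the ball of center $p$ and radius $\rho$, with $\B_\rho=\B_\rho(0)$. The signs $\lesssim$ and $\gtrsim$ hide positive constants.

\begin{Def}
Let $F$ be increasing with $F(0)=0$, and let $Z$ be a complex analytic variety through $z_o$. The boundary has \emph{type $\le F$ along $Z$} if $|r(z)|\lesssim F(|z-z_o|)$ for $z\in Z$ near $z_o$.
\end{Def}

Take real coordinates $(a,r)\in\R^{2n-1}\times\R$ near $z_o$. Let $\xi$ be dual to $a$, and let $f(\Lambda)$ be the Fourier multiplier in $a$ with symbol $f((1+|\xi|^2)^{1/2})$. As in \cite{KZ12}, $f$ is positive and increasing, $f(t)\le t^{1/2}$ for large $t$, and $f\gg\log$, which means that $f(t)/\log t\to\infty$. By a $q$-form we mean a $(0,q)$-form.

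\begin{Def}
An \emph{$f$-estimate} holds in degree $q$ at $z_o$ if, for some neighborhood $U$ of $z_o$,
\begin{equation}\label{fest}
\no{f(\Lambda)u}\lesssim\no{\dib u}+\no{\dib^*u}+\no u
\end{equation}
for all $q$-forms $u\in C_c^\infty(\bar\Om\cap U)$ in the domain $D_{\dib^*}$ of $\dib^*$.
\end{Def}

With ${}^*$ denoting the inverse function, the lower bound for the type will be
\begin{equation}\label{G}
G(\delta)=\frac1{(f/\log)^*(\delta^{-1})}.
\end{equation}

The Bergman metric $B_\Om(z,X)$ is the length of the $(1,0)$-vector $X$ with respect to $\di\dib\log K_\Om(z,z)$, where $K_\Om$ is the Bergman kernel. McNeal \cite{McN92} bounded it from below in terms of a subelliptic estimate. The last notion we need is a quantitative form of Catlin's Property $(P)$ \cite{C84}.

\begin{Def}
\emph{Property $(f\text-P)$} holds on a neighborhood $U$ of $z_o$ if, for small $\delta$, there are uniformly bounded smooth functions $\Phi^\delta$ on $S_\delta\cap U$ with $\di\dib\Phi^\delta\gtrsim f(\delta^{-1})^2\,\mathrm{id}$.
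\end{Def}

Here is the main theorem of \cite{KZ12}.

\begin{Thm}[Khanh--Zampieri]\label{main}
Suppose that an $f$-estimate with $f\gg\log$ holds in degree $q$ at $z_o\in b\Om$. Let $0<\eta<1$ and $\tilde f(t)=\frac f{\log^{3/2+\eta}}(t^{1-\eta})$.
\begin{itemize}
\item[(i)] If $b\Om$ has type $\le F$ along a $q$-dimensional variety $Z$, then $F(\delta)\gtrsim G(\delta)$ for small $\delta$.
\item[(ii)] If $q=1$, then $B_\Om(z,X)\gtrsim\frac f\log(\delta(z)^{-1+\eta})\,|X|$ for all $X$ and all $z\in\Om$ in a neighborhood $U_\eta$ of $z_o$.
\item[(iii)] If $q=1$, then Property $(\tilde f\text-P)$ holds on a neighborhood of $z_o$.
\end{itemize}
\end{Thm}

The argument below gives somewhat more. It loses only a factor $\sqrt{\log}$ in each part, and the power $1-\eta$ is not needed: see \eqref{contact}, \eqref{hess} and \eqref{metric}. Some quantitative hypothesis is necessary, since compactness alone does not exclude analytic discs from the boundary \cite{WYZ26}.

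The proof in \cite{KZ12} rests on local Sobolev estimates of every order, with explicit constants, for shrinking cut-off functions. These come from Kohn's pseudodifferential operators of variable order \cite{K02}. For (ii) and (iii) it also needs an auxiliary domain with a globally regular Neumann operator, and estimates in negative norms. The later arguments known to me that avoid this machinery treat special domains, as in \cite{Sa26}, or assume that good weights are already given. Starting from Property $(f\text-P)$ and an integrability condition on $f$, Khanh \cite{Kh13} bounds the type along curves, and Phiet and Thu \cite{PT17} obtain a weaker rate for the metric. Herbort \cite{He14} passes from weights to the metric when $f=t^\epsilon$.

The idea of the present proof is the following. Let $T$ be a small translation into $\Om$. The $f$-estimate implies that, for $\dib$-closed $\alpha$, the difference $(1-T)\alpha$ is exact up to an error much smaller than $\alpha$. This remains true with a Gaussian weight that is \emph{not} plurisubharmonic. Since $T$ commutes with $\dib$, the statement can be iterated without commutators. The outcome is a solution of one $\dib$-equation with Gaussian decay in $q$ directions (Theorem~\ref{t2}). Stokes' formula then gives (i). For $q=1$ the solution produces peak functions, whose supremum gives (iii). Finally, (ii) follows from the weights of (iii) and B\l ocki's estimate for the Green function, which holds on every smooth bounded pseudoconvex domain. No result of \cite{KZ12} is used.

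\section{Weighted solution with parameter}\label{s2}

In this section $q\le n-1$ and \eqref{fest} holds in degree $q$. Fix a linear surjection $\pi:\C^n\to\C^q$ whose kernel is not contained in the tangent hyperplane $T_{z_o}b\Om$. Choose $\nu\in\ker\pi$ and $R>0$ such that $\B_{4R}\Subset U$ and $dr(\nu)\le-3$ on $\B_{4R}$.

There are three parameters, chosen in this order: $A\ge1$, a small $\kappa\in(0,1)$, and a small $\tau>0$. Put
\[
m=\Big\lceil\log\frac1\tau\Big\rceil,\qquad \mu=\kappa f\Big(\frac\kappa\tau\Big)^2,\qquad\rho=\sqrt{\frac{Am}\mu}.
\]
The bounds $f\le t^{1/2}$ and $f\gg\log$ give, for small $\tau$,
\begin{equation}\label{par}
\tau\mu\le\kappa^2,\qquad m^2\le\kappa\mu .
\end{equation}
In particular $\rho\to0$ and $\tau/\rho\to0$ as $\tau\to0$. For $p\in\B_R$ set
\[
w=\pi(z-p),\qquad\varphi=\mu\big(|z-p|^2-|w|^2\big),\qquad Tu(z)=u(z+\tau\nu).
\]
Let $d\bar w=d\bar w_1\wedge\dots\wedge d\bar w_q$, and let $\one$ be the characteristic function of $\{|w|<\tau\}$. We write $\no u^2_\varphi=\int|u|^2e^{-\varphi}$, and norms are taken over the set where $u$ is defined. Until $A$ and $\kappa$ are fixed, \emph{all constants are independent of $A,\kappa,\tau,p$}. By \eqref{par}, $\varphi\ge-1$ where $|w|<\tau$, and $\varphi$ varies by $O(\kappa^2)$ over distances $O(\tau)$ in $\B_{4R}$. Hence $T^{\pm1}$ changes the weighted norms below by bounded factors only.

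\begin{Thm}\label{t2}
There is a constant $C_0>0$ with the following property. Let $A\ge1$, $\kappa\le\kappa(A)$ and $\tau\le\tau(A,\kappa)$, and let $p\in\B_R$ satisfy $|r(p)|<2\tau$. Then on $W=\B_{2\rho}(p)\cap\{r<3\tau\}$ there are a holomorphic function $h$ and a $(q-1)$-form $v$ such that
\[
\dib v=h\one\,d\bar w,\qquad h(p)=1,\qquad\no h+\no v_\varphi\le e^{C_0m}.
\]
\end{Thm}

\begin{Rem}
It is essential that $C_0$ does not depend on $A$. At distance about $\rho$ from $p$, in a direction where $\varphi$ is negative, the weight gains a factor $e^{-cAm}$. For large $A$ this outweighs $e^{C_0m}$ and any fixed power of $\tau^{-1}\le e^m$.
\end{Rem}

We use two classical results.
\begin{itemize}
\item[(a)] (H\"ormander \cite{H65}.) Let $\psi\in C^\infty(\bar\Om)$, and let $\dib^*_\psi$ be the adjoint of $\dib$ for $\no\cdot_\psi$. The forms in $D_{\dib^*}$ that are smooth on $\bar\Om$ are dense in $D_{\dib}\cap D_{\dib^*}$ for the graph norm. They satisfy the basic estimate $\sum_j\no{\di u/\di\bar z_j}^2\le\no{\dib u}^2+\no{\dib^*u}^2$. If every sum of $k$ eigenvalues of $\di\dib\psi$ is at least $\lambda>0$, then every closed $L^2$ $k$-form $\alpha$ on $\Om$ equals $\dib v$ with $\lambda\no v^2_\psi\le\no\alpha_\psi^2$. On any bounded pseudoconvex open set, $\dib$ is solvable in unweighted $L^2$, with a constant depending only on a bound for the diameter.
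\item[(b)] (Ohsawa--Takegoshi \cite{OT87}.) If $L$ is an affine complex line, every holomorphic function in $L^2(L\cap\Om)$ extends to a holomorphic function in $L^2(\Om)$. The norm increases by at most a factor depending only on $\Om$.
\end{itemize}

Put $\Om_j=\Om\cap\B_{(3-j/m)R}$ for $0\le j\le m$. We take $\tau$ so small that $\tau|\nu|<R/(2m)$; then $\Om_{j+1}+\tau\nu\subset\Om_j$. The theorem follows by iterating the next statement, which is proved at the end of the section.

\begin{Pro}\label{step}
Let $j<m$, and let $\alpha$ be a $\dib$-closed $q$-form in $L^2(\Om_j)$. Then, on $\Om_{j+1}$,
\[
(1-T)\alpha=\dib v+\beta\qquad\text{with}\quad\no v_\varphi\lesssim\no\alpha_\varphi,\quad\no\beta_\varphi\lesssim\sqrt\kappa\,\no\alpha_\varphi .
\]
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $r(p-\tau\nu)>\tau$, the point $p-\tau\nu$ has distance at least $\tau$ from $\Om$. So $|\tau/(\zeta+\tau)|\le|\nu|$ whenever $\zeta\in\C$ and $p+\zeta\nu\in\Om$. By (b) there is a holomorphic function $h_0$ on $\Om$ with $h_0(p+\zeta\nu)=\tau/(\zeta+\tau)$ and $\no{h_0}\lesssim1$. Define
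\[
h=(m+1)(m+2)\,T(1-T)^mh_0\qquad\text{on }W.
\]
Then $\no h\lesssim m^22^m$. For $1\le k\le m+1$ we have $T^kh_0(p)=\frac1{k+1}=\int_0^1x^k\,dx$, and therefore
\[
h(p)=(m+1)(m+2)\int_0^1x(1-x)^m\,dx=1 .
\]

The form $\alpha_0=h_0\one\,d\bar w$ is closed, because $\one$ depends only on $w$, and $\no{\alpha_0}_\varphi\lesssim1$. Proposition~\ref{step} gives successively
\[
(1-T)\alpha_j=\dib v_j+\alpha_{j+1}\quad\text{on }\Om_{j+1},\qquad j=0,\dots,m-1,
\]
and this equation shows that each $\alpha_{j+1}$ is closed. Hence, on $\Om_m$,
\[
(1-T)^m\alpha_0=\dib v'+\alpha_m,\qquad v'=\sum_{j<m}(1-T)^{m-1-j}v_j,
\]
with $\no{v'}_\varphi\le C^m$ and $\no{\alpha_m}_\varphi\le(C\sqrt\kappa)^m$.

On $\Om'=\Om\cap\B_{3\rho}(p)\subset\Om_m$ we have $|\varphi|\le CAm$. Solving $\dib v''=\alpha_m$ on $\Om'$ without weight, we thus get $\no{v''}_\varphi\lesssim(Ce^{CA}\sqrt\kappa)^m\le1$, provided $\kappa\le\kappa(A)$. Finally, $W+\tau\nu\subset\Om'$, and $T\one=\one$ because $\pi\nu=0$. So $v=(m+1)(m+2)\,T(v'+v'')$ has the required properties.
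\end{proof}

It remains to prove Proposition~\ref{step}. Set
\[
Q_\varphi(u)=\no{\dib u}^2_\varphi+\no{\dib^*_\varphi u}^2_\varphi+\mu\no u_\varphi^2,
\]
with norms over $\Om$, and let $Q_0$ be the same expression with $0$ in place of $\varphi$. The following lemma is the only place where \eqref{fest} is used.

\begin{Lem}\label{transl}
Let $u\in C_c^\infty(\bar\Om\cap\B_{3R})$ be a $q$-form in $D_{\dib^*}$, extended by zero to $\C^n$. Then
\[
\no{u-Tu}^2_\varphi\lesssim\frac\kappa\mu\,Q_\varphi(u).
\]
\end{Lem}

\begin{proof}
\emph{Without weight.} Any function $y\in H^1(\Om)$, extended by zero, satisfies
\begin{equation}\label{BV}
\no{y-Ty}^2\lesssim\tau\,\no y\,\no y_{H^1(\Om)} .
\end{equation}
Indeed, we may take $y$ real. Then $|y-Ty|^2\le2|Y-TY|$ for $Y=y|y|$. By the trace inequality, $Y$ has total variation $\lesssim\no Y_{W^{1,1}(\Om)}\lesssim\no y\no y_{H^1(\Om)}$ in $\C^n$, and \eqref{BV} follows.

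Let $s=\kappa/\tau$, and let $J$ be the Fourier projection in $a$ onto $\{1+|\xi|^2\le s^2\}$. Write $u=u_1+u_2$ with $u_1=\chi Ju$, where $\chi\in C_c^\infty(\B_{4R})$ equals $1$ on $\B_{3R}$. Since $f$ is increasing, \eqref{fest} gives $\no{u_2}^2\lesssim f(s)^{-2}Q_0(u)$. The derivative $\di_r$ commutes with $J$, and it is a combination of the $\di_{\bar z_j}$ and the $\di_{a_j}$ with smooth coefficients. For smooth $c$, the operator $Jc\,\di_{a_j}=\di_{a_j}Jc-J(\di_{a_j}c)$ has norm $O(s)$. The basic estimate therefore gives $\no{u_1}_{H^1(\Om)}\lesssim s\no u+Q_0(u)^{1/2}$. Apply \eqref{BV} to $u_1$, and use $\no{u_1}\lesssim\no u$ and \eqref{par}:
\begin{equation}\label{unw}
\no{u-Tu}^2\lesssim\big(f(s)^{-2}+\tau\big)Q_0(u)+\kappa\no u^2\lesssim\frac\kappa\mu\,Q_0(u).
\end{equation}

\emph{With weight.} As in the IMS localization for Schr\"odinger operators, we work at the scale $\mu^{-1/2}$, where $\varphi$ is affine up to a bounded error. Take a partition of unity $\{\chi_b\}$, indexed by $b\in\mu^{-1/2}\mathbb Z^{2n}$, with $|\nabla\chi_b|\lesssim\sqrt\mu$. We arrange that $\chi_b$ and $T\chi_b$ are supported in $D_b=\B_{C/\sqrt\mu}(b)$; these balls have bounded overlap. Put
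\[
g_b(z)=\tfrac12\varphi(b)+\sum_j\varphi_{z_j}(b)(z_j-b_j),\qquad u_b=\chi_be^{-g_b}u\in D_{\dib^*}.
\]
If $u_b\neq0$, then on $D_b$
\[
\varphi-2\operatorname{Re}g_b=O(1),\qquad\di\varphi-\di g_b=O(\sqrt\mu),\qquad Tg_b-g_b=O(\kappa^2).
\]
Since $g_b$ is holomorphic, the second relation shows that $e^{g_b}\dib u_b-\chi_b\dib u$ and $e^{g_b}\dib^*u_b-\chi_b\dib_\varphi^*u$ are both $O(\sqrt\mu\,|u|)$. With the first relation this gives $\sum_bQ_0(u_b)\lesssim Q_\varphi(u)$. Now $u=\sum_be^{g_b}u_b$, so the third relation and \eqref{unw} yield
\[
\no{u-Tu}^2_\varphi\lesssim\sum_b\big(\no{u_b-Tu_b}^2+\kappa^4\no{u_b}^2\big)\lesssim\frac\kappa\mu\,Q_\varphi(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Take a cut-off function $\chi$ that equals $1$ on $\Om_{j+1}$, is supported in $\B_{(3-(j+1/2)/m)R}$, and satisfies $|\nabla\chi|\lesssim m$. The form $\gamma=\chi(1-T)\alpha$ is defined on all of $\Om$, and $\no{\dib\gamma}_\varphi\lesssim m\no\alpha_\varphi$. We claim that
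\begin{equation}\label{dual}
|(\gamma,u)_\varphi|\lesssim\no\alpha_\varphi\big(\no{\dib^*_\varphi u}_\varphi+\sqrt\kappa\,\no u_\varphi\big)\qquad\text{for all $q$-forms }u\in D_{\dib^*}.
\end{equation}
The Hahn--Banach theorem, applied to $(\dib_\varphi^*u,\sqrt\kappa\,u)\mapsto(\gamma,u)_\varphi$, then gives $\gamma=\dib v+\beta$ with the stated bounds.

To prove \eqref{dual}, write $u=u'+u''$, where $u'\in\ker\dib$ and $u''\perp\ker\dib$ for the weighted product. Then $u'\in D_{\dib^*}$ and $\dib^*_\varphi u'=\dib^*_\varphi u$. Extend $\alpha$ and $u'$ by zero. The weighted adjoint of $T$ is
\[
T^*=e^{\varphi-T^{-1}\varphi}\,T^{-1}=(1+O(\kappa^2))\,T^{-1}.
\]
By density, Lemma~\ref{transl} applies to $\chi u'$, so
\[
|(\gamma,u')_\varphi|=|(\alpha,(1-T^*)\chi u')_\varphi|\lesssim\no\alpha_\varphi\Big(\frac\kappa\mu\,Q_\varphi(\chi u')\Big)^{1/2}.
\]
Since $m^2\le\mu$, this is bounded by the right side of \eqref{dual}.

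For $u''$, note that $\di\dib\varphi$ is block diagonal for $\ker\pi\oplus(\ker\pi)^\perp$ and equals $\mu\,\mathrm{id}$ on $\ker\pi$, which has dimension $n-q$. After a fixed dilation of the coordinates along $\ker\pi$, every sum of $q+1$ eigenvalues is therefore at least $\mu$. The dilation changes norms by bounded factors. So (a), in degree $q+1$, gives a form $\gamma'$ with $\dib\gamma'=\dib\gamma$ and
\[
\no{\gamma'}_\varphi\lesssim m\mu^{-1/2}\no\alpha_\varphi\le\sqrt\kappa\,\no\alpha_\varphi .
\]
Since $(\gamma,u'')_\varphi=(\gamma',u'')_\varphi$, this proves \eqref{dual}.
\end{proof}

\section{From the estimate to the type -- Proof of Theorem~\ref{main} (i)}\label{s3}

We test the equation of Theorem~\ref{t2} by integration over $Z$, an idea due to Catlin \cite{C83}. The differences $(1-T)^m$ play the role of his normal derivatives of high order.

If $q=n$, then $Z$ is a neighborhood of $0$ and $F(\delta)\gtrsim\delta\ge G(\delta)$. So let $q<n$. Passing to a component, we may assume that $Z$ has pure dimension $q$. The following facts are standard; see \cite{Chi89}.
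\begin{itemize}
\item[(a)] For a generic linear map $\pi:\C^n\to\C^q$, and after shrinking $Z$ about $0$, we have $|z|\lesssim|\pi z|$ on $Z$. Moreover, $\pi|_Z$ is a proper branched covering of a ball, with $k\ge1$ sheets. The sum of a holomorphic function over the fibers, counted with multiplicity, is holomorphic.
\item[(b)] The variety $Z$ has locally finite volume, and integration over $Z$ is a closed current (Lelong).
\end{itemize}
From now on, $\theta\ge0$ is a smooth radial function supported in $\B_\tau$, with $\int\theta=1$ and $\no\theta\lesssim\tau^{-n}$.

\begin{proof}[Proof of Theorem~\ref{main} {\rm(i)}]
Choose $\pi$ as in (a) with $\ker\pi\not\subset T_{z_o}b\Om$, and multiply it by a constant so that $|\pi z|\ge2|z|$ on $Z$. Apply Theorem~\ref{t2} with $p=0$, $A=11(C_0+3n)$ and $\kappa=\kappa(A)$. We claim that
\begin{equation}\label{contact}
\sup_{Z\cap\B_\rho}r>\tau\qquad\text{for all small }\tau .
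\end{equation}

Suppose not. Then $W$ contains the $2\tau$-neighborhood of the compact set $Z_\rho=Z\cap\{|w|\le\rho\}\subset\B_\rho$. Near $Z_\rho$ the convolution $\tilde v=v*\theta$ is smooth, and
\[
|\tilde v|\lesssim\tau^{-n}e^{C_0m+\varphi/2},\qquad\dib\tilde v=\big((h\one)*\theta\big)\,d\bar w .
\]
We evaluate $I=\int_{Z_\rho}\dib\tilde v\wedge dw$ in two ways.

The function $H(w,y)=\sum_{z\in Z,\ \pi z=w}h(z-y)$ is holomorphic for $|w|<\rho$, $|y|<\tau$, and $H(0,0)=k$. The mean value property, first in $w$ and then in $y$, gives
\[
\begin{split}
I&=c\int\theta(y)\int_{|w-\pi y|<\tau}H(w,y)\,dV_w\,dV_y\\
&=c'\tau^{2q}\int\theta(y)H(\pi y,y)\,dV_y=c'k\,\tau^{2q},
\end{split}
\]
where $c,c'\ne0$ depend only on $q$.

Next, let $\chi(w)$ equal $1$ for $|w|\le\rho/2$ and have support in $\{|w|<\rho\}$, with $|\nabla\chi|\lesssim\rho^{-1}\le\tau^{-1}$. Then $\chi=1$ on the support of $\dib\tilde v$. On $Z\cap\operatorname{supp}\dib\chi$ we have $\varphi\le-\frac34\mu|w|^2\le-\frac3{16}Am$. By (b),
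\[
|I|=\Big|\int_{Z_\rho}\dib\chi\wedge\tilde v\wedge dw\Big|\lesssim\tau^{-n-1}e^{(C_0-3A/32)m}.
\]
As $\tau^{-1}\le e^m$ and $n+1+2q\le3n$, the two evaluations give $1\lesssim e^{(C_0+3n-3A/32)m}$. This is false for small $\tau$, so \eqref{contact} holds.

Now take $\tau=\kappa G(\delta)$. By \eqref{G}, $f(\kappa/\tau)=\delta^{-1}\log(\kappa/\tau)$. Hence
\[
\rho=\delta\,\frac{\sqrt{Am/\kappa}}{\log(\kappa/\tau)}\le\delta
\]
for small $\delta$, and \eqref{contact} gives $\kappa G(\delta)<\sup_{Z\cap\B_\delta}r\lesssim F(\delta)$.
\end{proof}

\section{From the estimate to the $P$-property -- Proof of Theorem~\ref{main} (iii)}\label{s4}

Let $q=1$. We show that, for some fixed $\kappa,R>0$ and all small $\tau$, there is a smooth function $\Phi^\tau$ on $S_\tau\cap\B_{R/2}$ with
\begin{equation}\label{hess}
0\le\Phi^\tau\le1,\qquad\di\dib\Phi^\tau\gtrsim\lambda_\tau\,\mathrm{id},\qquad\text{where }\lambda_\tau=\frac{f(\kappa/\tau)^2}{\log(1/\tau)}.
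\end{equation}
This implies (iii), since $\kappa/\tau\ge\tau^{-1+\eta}$ for small $\tau$. We obtain $\Phi^\tau$ from an upper envelope of peak functions, a device familiar from the study of Property $(P)$; cf.\ \cite{Si87}.

\begin{proof}[Proof of Theorem~\ref{main} {\rm(iii)}]
For $n=1$ take $\Phi^\tau=e^{r/\tau}$. For $n\ge2$, choose unitary coordinates such that no hyperplane $\{z_j=0\}$ lies in $T_{z_o}b\Om$. We apply Theorem~\ref{t2} to the $n$ maps $\pi_jz=\sqrt{n+2}\,z_j$, with common $R$, $C_0$, $A$ and $\kappa$, at each point $p$ of $V=\B_R\cap\{|r|<2\tau\}$. The corresponding weights satisfy
\[
\varphi_1+\dots+\varphi_n=-2\mu|z-p|^2 .
\]

With $w,\one,h,v$ belonging to $\pi_j$, set
\[
E_j=\tau^{-2}wv+\big(1-\tau^{-2}|w|^2\big)\one\,h .
\]
The factor $(1-\tau^{-2}|w|^2)\one$ is Lipschitz, and its $\dib$ is $-\tau^{-2}w\one\,d\bar w$. So $E_j$ is holomorphic on $W$. Where $|w|<\tau$, the function $v-\bar wh$ is holomorphic and $E_j=h+\tau^{-2}w(v-\bar wh)$; hence $E_j(p)=1$. Also $\no{E_j}_{\varphi_j}\lesssim\tau^{-2}e^{C_0m}$. The mean value inequality on balls of radius $\tau$ gives
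\[
|E_j|^2\lesssim\tau^{-2n-4}e^{2C_0m+\varphi_j}\qquad\text{on }V\cap\B_\rho(p).
\]
On this set, define $\psi_p=\sum_j\log|E_j|^2+\mu|z-p|^2$. Then $\psi_p-\mu|z|^2$ is plurisubharmonic, and for small $\tau$
\[
\psi_p(p)=0,\qquad\psi_p(z)\le C_1m-\mu|z-p|^2,\qquad C_1=n(2C_0+2n+5).
\]
We now fix $A=16C_1$, and then $\kappa$. With this choice, $\psi_p(z)<0$ for $|z-p|>\rho/4$.

For $z\in V$ put
\[
\Psi(z)=\sup\{\psi_p(z):p\in V\cap\B_\rho(z)\}.
\]
Taking $p=z$ shows that $0\le\Psi\le C_1m$, so only points $p$ with $|z-p|\le\rho/4$ matter. Thus on any set $V\cap\B_{\rho/4}(x)$, the function $\Psi$ is the supremum of the fixed family $\{\psi_p:p\in V\cap\B_{\rho/2}(x)\}$. It follows that $\widehat\Psi-\mu|z|^2$ is plurisubharmonic on $V$, where $\widehat\Psi$ is the upper semicontinuous regularization of $\Psi$.

The function $\Phi^\tau=(C_1m)^{-1}\,\widehat\Psi*\theta$ is smooth on $\B_{R/2}\cap\{|r|<\tau\}$, which contains $S_\tau\cap\B_{R/2}$. It takes values in $[0,1]$, and $\di\dib\Phi^\tau\ge\frac\mu{C_1m}\,\mathrm{id}$. This is \eqref{hess}.
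\end{proof}

\section{From the $P$-property to the Bergman metric -- Proof of Theorem~\ref{main} (ii)}\label{s5}

This section uses only \eqref{hess} and general facts. The first is the extremal formula
\begin{equation}\label{extr}
B_\Om(z,X)=\frac{\sup\{|Xu(z)|:\ u\text{ holomorphic on }\Om,\ u(z)=0,\ \no u\le1\}}{\sqrt{K_\Om(z,z)}} .
\end{equation}
The other two are as follows.
\begin{itemize}
\item[(a)] Let $g$ be the pluricomplex Green function of $\Om$ with pole $z$. It is negative, plurisubharmonic and continuous off $z$ \cite{D87}, and
\[
\log\frac{|\zeta-z|}{\operatorname{diam}\Om}\le g(\zeta)\le\log\frac{|\zeta-z|}{\delta(z)} .
\]
There is $M=M(\Om)>0$ such that, for $z$ close to $b\Om$,
\[
\{g<-1\}\subset S_\tau\qquad\text{with }\tau=\delta(z)\,|\log\delta(z)|^M .
\]
This is B\l ocki's estimate \cite[Theorem~5.2]{B05}, applied with the exhaustion function of \cite{DF77}; see also \cite[Theorem~4.1]{CF11}.
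\item[(b)] (H\"ormander's estimate for nonsmooth weights; see \cite{B05}.) Let $\psi$ be plurisubharmonic on a pseudoconvex domain. Let $\alpha\in L^2_{\rm loc}$ be a closed $1$-form with $i\bar\alpha\wedge\alpha\le H\,i\di\dib\psi$, where $H\ge0$ is locally bounded. Then $\dib v=\alpha$ has a solution with $\int|v|^2e^{-\psi}\le\int He^{-\psi}$.
\end{itemize}
The test function below, a linear function times the kernel, is that of \cite{McN92} and \cite{KZ12}. We bound it by an orthogonality relation well known in the theory of Hankel operators; cf.\ \cite{BBCZ90}. The passage through a sublevel set of $g$ follows \cite{DH00} and \cite{B05}.

\begin{proof}[Proof of Theorem~\ref{main} {\rm(ii)}]
Let $z\in\Om\cap\B_{R/4}$ be close to $b\Om$, let $|X|=1$, and take $g$ and $\tau$ from (a). Fix $c\ge1$ with $e^{-c}\operatorname{diam}\Om\le R/4$. The component $D$ of $\{g<-c\}$ containing $z$ is pseudoconvex, and by (a) it lies in $S_\tau\cap\B_{R/2}$. On $D$ put
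\[
k=\frac{K_D(\cdot,z)}{\sqrt{K_D(z,z)}},\qquad\ell(\zeta)=\sum_j\bar X_j(\zeta_j-z_j).
\]
For every holomorphic $y\in L^2(D)$ we have $(y,\bar\ell k)=(\ell y,k)=0$, because $\ell(z)=0$. So $\bar\ell k$ is the solution of least norm of $\dib v=k\,d\bar\ell$ on $D$. Since $\no k=1$, fact (b) with $\psi=\Phi^\tau$ gives
\[
\no{\ell k}^2=\no{\bar\ell k}^2\lesssim\lambda_\tau^{-1}.
\]

It remains to transfer $\ell k$ to $\Om$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,-c-2]$ and to $0$ on $[-c-1,\infty)$. Let $u=\chi(g)\ell k$ on $D$, and $u=0$ on $\Om\setminus D$. The weight $\psi=2(n+1)g+e^g$ satisfies $i\di\dib\psi\ge e^g\,i\di g\wedge\dib g$ off $z$. So (b) applies to $\alpha=\dib u$ with $H=|\chi'(g)\ell k|^2e^{-g}$. It gives $v$ on $\Om$ with
\[
\dib v=\dib u,\qquad\no v^2\lesssim\int_\Om|v|^2e^{-\psi}\lesssim\no{\ell k}^2 .
\]
Near $z$, the function $v$ is holomorphic and $|v|^2|\zeta-z|^{-2n-2}$ is integrable, so $v(z)=0$ and $dv(z)=0$. Thus $u-v$ is holomorphic on $\Om$, vanishes at $z$, and satisfies
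\[
\no{u-v}^2\lesssim\lambda_\tau^{-1},\qquad X(u-v)(z)=\sqrt{K_D(z,z)}\ge\sqrt{K_\Om(z,z)} .
\]
By \eqref{extr},
\begin{equation}\label{metric}
B_\Om(z,X)\gtrsim\sqrt{\lambda_\tau}\ge\frac{f\big(\kappa\,\delta(z)^{-1}|\log\delta(z)|^{-M}\big)}{\sqrt{|\log\delta(z)|}} .
\end{equation}
For $z$ in a small neighborhood $U_\eta$ of $z_o$, the argument of $f$ exceeds $\delta(z)^{-1+\eta}$. This proves (ii).
\end{proof}

\end{document}
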